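\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\str}{\mathsf{str}}
\newcommand{\sstr}{\mathsf{sstr}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\MOD}{\mathrm{MOD}}

\begin{document}
\title{Shattered Sets and Linear Program Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $m>k$ hyperplanes in $\R^k$, and consider the boolean function that receives a side of each hyperplane and decides whether the chosen halfspaces intersect. Moran and Rashtchian proved that for $m=2k+1$ hyperplanes in general position, depth-$d$ $AC^0[p]$ circuits for this function need $\exp(\Omega(k^{1/2d}))$ gates. We raise the exponent to $1/(2d-3)$, and we study all other values of $m$. Let $\kappa=\min\{k,m-k\}$. For every $m>k$, we prove that a random arrangement needs $\exp(\Omega(\kappa^{1/(2d-4)}))$ gates, and $\exp(\Omega(\kappa^{1/(d-1)}))$ gates in $AC^0$. These match the best known bounds for Majority on $\kappa$ bits. We then show that general position alone does not imply hardness over the whole range. Whenever $m\ge 6(\kappa+1)^5$, there is an arrangement in general position whose feasibility problem has $AC^0$ circuits of polynomial size.
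\end{abstract}

\section{Introduction}
A hyperplane arrangement gives rise to a highly structured subset of the boolean hypercube, namely the sign patterns of its regions. Membership in this set is a linear program feasibility problem in which the constraints are fixed and only their directions vary. Let $\cH$ consist of the hyperplanes $\{x\in\R^k:\langle n_i,x\rangle=b_i\}$ for $i\in[m]$, where $m>k$. For $s\in\{-1,1\}^m$, define
\[
f_\cH(s)=1\iff\text{some $x\in\R^k$ satisfies }\sign(\langle n_i,x\rangle-b_i)=s_i\text{ for all }i\in[m].
\]

Moran and Rashtchian~\cite{MR} bounded the Hilbert function of a set in terms of the sets it shatters. They deduced that $f_\cH$ is hard for bounded-depth circuits whenever $\cH$ is in general position and $m=2k+1$. This value of $m$ makes $f_\cH$ balanced. Far from it, $f_\cH$ is almost constant on uniformly random inputs, and their argument gives nothing.

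For general $m$, the relevant parameter is
\[ \kappa=\min\{k,m-k\}. \]
Indeed, in general position $f_\cH$ takes one of its two values at most $(m+1)^\kappa$ times, so it has a depth-two circuit of size $m^{O(\kappa)}$. The natural extension of the theorem in~\cite{MR} would say that every arrangement in general position needs size $\exp(\kappa^{\Omega(1/d)})$ at depth $d$.

We show that this statement is true for most arrangements and false for some. It holds for random arrangements, for all $m>k$, with a better exponent than the one in~\cite{MR}. On the other hand, we construct arrangements in general position with $\kappa=\Theta(m^{1/5})$ for which $f_\cH$ is in $AC^0$. We also strengthen the theorem of~\cite{MR} for arbitrary arrangements: we improve its exponent, widen its range of $m$, and relax general position.

Our lower bounds belong to the polynomial method of Razborov~\cite{Raz} and Smolensky~\cite{Smo87,Smo93}. They build on the certifying polynomials of~\cite{ABFR,KS} and on the lower bound for Majority of Oliveira, Santhanam and Srinivasan~\cite{OSS}. For random arrangements we combine these tools with the phase transition for random subspaces of Amelunxen, Lotz, McCoy and Tropp~\cite{ALMT}. Gamarnik, Mossel and Zadik~\cite{GMZ} have derived $AC^0$ lower bounds from sharp thresholds in the input distribution. The threshold we use occurs instead in the family of shattered sets.

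Section~\ref{sec:results} states the results. Section~\ref{sec:hilbert} proves a hardness criterion and applies it to arbitrary arrangements. Section~\ref{sec:random} treats random arrangements, and Section~\ref{sec:easy} constructs the easy ones. We first collect the definitions and known facts that we need.

\subsection{Preliminaries}
We start with the hypercube. We identify sign patterns with points of $\{0,1\}^n$, and all polynomials are multilinear polynomials over $\F_p$ in $0/1$ variables. For $C\subseteq\{0,1\}^n$, write $\bar C$ for its complement.

\begin{defn}
The {\bf Hilbert function} $h_j(C)$ is the dimension of the space of functions $C\to\F_p$ given by polynomials of degree at most $j$.
\end{defn}
\noindent
Put $N_j=\sum_{i\le j}\binom ni$. The polynomials of degree at most $j$ that vanish on $C$ form a space of dimension $N_j-h_j(C)$.

\begin{defn}
A set $I\subseteq[n]$ is {\bf shattered} by $C$ if every pattern on $I$ occurs in $C$. It is {\bf strongly shattered} if $C$ contains a subcube whose free coordinates are $I$. These two families of sets are denoted $\str(C)$ and $\sstr(C)$.
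\end{defn}
\noindent
By definition, $I\in\sstr(\bar C)$ if and only if $[n]\setminus I\notin\str(C)$.

\begin{theorem}[\cite{MR}]\label{thm:MR}
For all $C$ and $j$ we have $h_j(C)\ge|\{I\in\sstr(C):|I|\le j\}|$.
\end{theorem}

We turn to arrangements. It is convenient to work with homogeneous inequalities. Let $A$ be a real $M\times r$ matrix with $M>r$, and view its rows as linear forms $A_i$. A pattern $s\in\{-1,1\}^M$ is {\bf feasible} if some $x$ has $s_iA_i(x)>0$ for all $i$. It is {\bf weakly feasible} if some $x\ne0$ has $s_iA_i(x)\ge0$ for all $i$. Let $F_A$ be the indicator of the feasible patterns. We call $A$ {\bf generic} if every $r$ of its rows are linearly independent.

To an arrangement $\cH$ we associate the $(m+1)\times(k+1)$ matrix $A$ with rows $x_0$ and $\langle n_i,x\rangle-b_ix_0$. Then $\cH$ is in general position exactly when $A$ is generic, and
\begin{equation}\label{eq:homog}
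f_\cH(s)=F_A(1,s)=F_A(-1,-s).
\end{equation}
After a change of basis, every generic matrix with at least two columns arises in this way. The next lemma is standard; see Appendix~\ref{app:arr}.

\begin{lemma}\label{lem:basic}
Let $A$ be an $M\times r$ matrix with $M>r$.
\begin{enumerate}
\item[(a)] $A$ is generic if and only if every weakly feasible pattern is feasible.
\item[(b)] Let the columns of $A^*$ be a basis for the orthogonal complement of the column space of $A$. If $A$ is generic, then so is $A^*$, and $F_{A^*}=1-F_A$.
\item[(c)] If $A$ is generic and $M=2r$, then exactly half of all patterns are feasible.
\end{enumerate}
\end{lemma}

Finally, we discuss circuits. An $AC^0[p]$ circuit has AND, OR and $\MOD_p$ gates of unbounded fan-in, and negations are free. An $AC^0$ circuit has no $\MOD_p$ gates. The prime $p$ and the depth are fixed, and implied constants may depend on them. A bound $\exp(\Omega(X))$ is asserted for sufficiently large $X$. We use two known tools, discussed in Appendix~\ref{app:circ}.

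\begin{lemma}[\cite{Raz,Smo87,KS}]\label{lem:approx}
Let $0<\eps\le1/2$.
\begin{enumerate}
\item[(a)] The AND or OR of any boolean functions $g_1,\dots,g_\ell$ agrees, on all but an $\eps$ fraction of inputs, with a polynomial of degree $O(\log(1/\eps))$ in $g_1,\dots,g_\ell$.
\item[(b)] An $AC^0[p]$ circuit of depth $q$ with at most $S$ gates, $S\ge 2$, agrees with a polynomial of degree $O(\log S)^{q-1}\log(1/\eps)$ on all but an $\eps$ fraction of inputs.
\end{enumerate}
\end{lemma}

\begin{lemma}[Switching Lemma~\cite{Has}]\label{lem:switch}
For every $q\ge2$ there is $c_q>0$ such that the following holds. Let $g$ be a function of $N<2^L$ variables with an $AC^0$ circuit of depth $q$ and at most $2^L$ gates. Apply a uniformly random restriction that leaves exactly $n\le c_qN/L^{q-1}$ variables free. Except with probability $2^{-2L}$, the result has a decision tree of depth $O(L)$, and hence has degree $O(L)$.
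\end{lemma}

\section{Our Results}\label{sec:results}
We state the two lower bounds first, then the construction, and last the criterion on which both lower bounds rest. Throughout, $d\ge3$.

\subsection{Arbitrary Arrangements}
For $2k+1$ hyperplanes in general position, the bound in~\cite{MR} is $\exp(\Omega(k^{1/2d}))$. Combining the degree bound of that paper with Lemma~\ref{lem:approx}(b) gives the exponent $1/(2d-2)$. We are not aware of any stronger bound.

\begin{theorem}\label{thm:all}
Let $\cH$ be an arrangement of $m$ hyperplanes in $\R^k$, and let $m^{(d-1)/(2d-3)}\le t\le m/10$. Suppose that $k<m/2+t$ and that every $\lfloor m/2-t\rfloor+1$ of the normals are linearly independent. Then a depth-$d$ $AC^0[p]$ circuit for $f_\cH$ has $\exp(\Omega((m/t)^{1/(d-2)}))$ gates.
\end{theorem}
\noindent
In general position we may take $t=\max\{|m/2-k|+1,\ m^{(d-1)/(2d-3)}\}$.

\begin{corollary}\label{cor:all}
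If $\cH$ is in general position, then a depth-$d$ $AC^0[p]$ circuit for $f_\cH$ has
\[
\exp\left(\Omega\left(\min\left\{m^{\frac1{2d-3}},\ \Bigl(\frac{m}{|m-2k|+1}\Bigr)^{\frac1{d-2}}\right\}\right)\right)
\]
gates. This is $\exp(\Omega(k^{1/(2d-3)}))$ when $m=2k+1$. It is superpolynomial whenever $|m-2k|\le m/(\log m)^{\omega(1)}$.
\end{corollary}

\subsection{Random Arrangements}
In a {\em Gaussian arrangement}, the vectors $(n_i,b_i)$ are independent standard Gaussians in $\R^{k+1}$. The circuit may depend on the arrangement.

\begin{theorem}\label{thm:random}
Let $m>k$ be arbitrary, and let $\cH$ be a Gaussian arrangement of $m$ hyperplanes in $\R^k$. With probability tending to one as $\kappa\to\infty$, both of the following hold.
\begin{enumerate}
\item Every depth-$d$ $AC^0[p]$ circuit for $f_\cH$ has $\exp(\Omega(\kappa^{1/(2d-4)}))$ gates.
\item Every depth-$d$ $AC^0$ circuit for $f_\cH$ has $\exp(\Omega(\kappa^{1/(d-1)}))$ gates.
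\end{enumerate}
\end{theorem}
\noindent
The exponent $1/(2d-4)$ is the best known for Majority in $AC^0[2]$~\cite{OSS}. The exponent $1/(d-1)$ is the true one for Majority in $AC^0$~\cite{Has,LR}. We prove Theorem~\ref{thm:random} in Section~\ref{sec:random}.

\subsection{Easy Arrangements}
Randomness in Theorem~\ref{thm:random} cannot be replaced by general position.

\begin{theorem}\label{thm:easy}
Let $m>k\ge1$ and $m\ge6(\kappa+1)^5$. There is an arrangement $\cH$ of $m$ hyperplanes in general position in $\R^k$ such that $f_\cH$ has an $AC^0$ circuit of size $m^{O(1)}$ and depth $O(1)$. The implied constants are absolute.
\end{theorem}
\noindent
Thus some restriction on $m$ is necessary in the theorem of~\cite{MR}, even when $k$ and $m-k$ are both polynomially large in $m$. In the language of VC theory, there are maximum classes in $\{0,1\}^m$ of VC dimension $\Theta(m^{1/5})$ that can be recognized in $AC^0$. We prove Theorem~\ref{thm:easy} in Section~\ref{sec:easy}.

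\subsection{A Hilbert Function Criterion}
\begin{defn}
A set $C\subseteq\{0,1\}^n$ is {\bf $t$-centered} if, for $j=\lfloor n/2-t\rfloor$, both $h_j(C)$ and $h_j(\bar C)$ are at least $(1-e^{-t^2/(1000n)})N_j$.
\end{defn}
\noindent
By Theorem~\ref{thm:MR}, this holds when nearly all sets of size at most $n/2-t$ are strongly shattered and nearly all sets of size at least $n/2+t$ are not shattered. The set $C$ need not be balanced.

\begin{theorem}\label{thm:criterion}
For every prime $p$ there is $\theta>0$ such that the following holds. Let $C\subseteq\{0,1\}^n$ be $t$-centered, where $0<t\le n/10$ and $\lambda=t^2/n\ge1/\theta$. Let $g_1,\dots,g_\ell$ be boolean functions, where $\ell\le e^{\theta\lambda}$. Suppose that each $g_i$ agrees with a polynomial of degree at most $\theta t$ on all but an $e^{-\lambda/\theta}$ fraction of the cube. Then the indicator of $C$ is not the AND, the OR, or the $\MOD_p$ of $g_1,\dots,g_\ell$.
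\end{theorem}
\noindent
This is a robust form of the certifying polynomial argument~\cite{ABFR,KS}. As in~\cite{OSS}, we gain in the exponent by treating the output gate separately.

\section{From the Hilbert Function to Circuits}\label{sec:hilbert}
We prove Theorem~\ref{thm:criterion} by counting dimensions, and then we deduce Theorem~\ref{thm:all}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $\theta\le1/p$, so that $\sqrt n\le t\le n/10$. We first claim that for an absolute constant $c_0$,
\begin{equation}\label{eq:binom}
N_i\le e^{c_0t/n}N_{i-1}\qquad\text{whenever } n/2-3t\le i\le n/2.
\end{equation}
Indeed, $\binom nl/\binom n{l-1}\le1+90t/n$ for $n/2-4t\le l\le n/2$. Hence each of the $\lfloor n/t\rfloor\le t$ binomial coefficients that precede $\binom ni$ is at least $e^{-90}\binom ni$. This gives $\binom ni=O(t/n)N_{i-1}$, which proves the claim.

Suppose the theorem fails. Let $E$ be the union of the error sets, and let $D=\lfloor p\theta t\rfloor\le t$. We may assume that $C$ is the OR of the $g_i$, and that each $g_i$ agrees outside $E$ with a polynomial $P_i$ of degree at most $D$. For an AND gate, complement $C$ and the $g_i$. For a $\MOD_p$ gate, the indicator of $C$ itself has degree at most $D$ outside $E$, and we take $\ell=1$.

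Put $j=\lfloor n/2-t\rfloor$. By~\eqref{eq:binom} and $N_{\lfloor n/2\rfloor}\ge2^{n-1}$,
\[ N_{j-D}\ge e^{-3c_0\lambda}2^{n-1}\qquad\text{and}\qquad N_j\le e^{c_0p\theta\lambda}N_{j-D}. \]
Let $W$ be the space of polynomials of degree at most $j-D$ that vanish on $E$. Since $|E|\le e^{(\theta-1/\theta)\lambda}2^n$, we have $\dim W\ge N_{j-D}/2$ for small $\theta$.

Consider the linear map $Q\mapsto(Qg_1,\dots,Qg_\ell)$ on $W$. The function $Qg_i$ equals $QP_i$ on the whole cube, so it has degree at most $j$. It also vanishes on $\bar C$. Every $Q$ in the kernel vanishes on $C$. Therefore
\[
\frac{N_{j-D}}2\ \le\ \ell\,\bigl(N_j-h_j(\bar C)\bigr)+\bigl(N_j-h_j(C)\bigr)\ \le\ 2e^{(\theta+c_0p\theta-1/1000)\lambda}N_{j-D}.
\]
This is false when $\theta$ is small and $\lambda\ge1/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $C=f_\cH^{-1}(1)$, and let $|I|\le m/2-t$. By the independence assumption, the hyperplanes in $I$ have a common point that lies on no other hyperplane, and all patterns on $I$ occur near that point. Thus $I\in\sstr(C)$.

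The set $J=[m]\setminus I$ has more than $k$ elements. The vectors $(\langle n_i,x\rangle-b_i)_{i\in J}$ therefore lie in an affine hyperplane of $\R^J$, which misses some open orthant. So $J$ is not shattered, and $I\in\sstr(\bar C)$. By Theorem~\ref{thm:MR}, the set $C$ is $t$-centered.

Put $L=(m/t)^{1/(d-2)}$ and $\lambda=t^2/m$. The lower bound on $t$ gives $L\le m^{1/(2d-3)}\le\lambda$. Suppose that $f_\cH$ has a circuit with $S\le e^{\eps L}$ gates, for a small constant $\eps$. After removing redundant wires, the output gate has $O(S+m)\le e^{\theta\lambda}$ inputs, each of depth at most $d-1$. By Lemma~\ref{lem:approx}(b), each input is approximated with error $e^{-\lambda/\theta}$ in degree
\[ O(\eps L)^{d-2}\lambda/\theta=O(\eps t/\theta)\le\theta t. \]
This contradicts Theorem~\ref{thm:criterion}.
\end{proof}

\section{Random Linear Programs are not in $AC^0[p]$}\label{sec:random}
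We now prove Theorem~\ref{thm:random}. Fixing all but $n$ of the signs confines $x$ to a convex cone. The remaining hyperplanes are random, so the size at which sets stop being shattered is sharply concentrated. We move this size to $n/2$ by changing the fixed signs one at a time.

\subsection{Random Sections of Cones}
The {\em statistical dimension} $\delta(K)$ of a closed convex cone $K\subseteq\R^r$ is the expected squared length of the projection of a standard Gaussian vector onto $K$. It lies in $[0,r]$ and is monotone under inclusion.

\begin{theorem}[{\cite[Theorems 6.1 and 7.1]{ALMT}}]\label{thm:ALMT}
Let $U$ be a uniformly random subspace of $\R^r$ of codimension $i$, and suppose that $w=|i-\delta(K)|>0$. Except with probability $4\exp\bigl(-\frac{w^2}{8(\delta(K)+w)}\bigr)$, we have $K\cap U=\{0\}$ if $i>\delta(K)$, and $K\cap U\ne\{0\}$ if $i<\delta(K)$.
\end{theorem}

\begin{lemma}\label{lem:sections}
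Let $0<u\le\ell\le r$ and $\eta=4e^{-u^2/(24\ell)}$. Let $U$ be a uniformly random subspace of codimension $i\le\ell$.
\begin{enumerate}
\item[(a)] If $\delta(K)\ge i+u$, then $K\cap U\neq\{0\}$ except with probability $\eta$.
\item[(b)] If $\delta(K)\le i-u$, then $K\cap U=\{0\}$ except with probability $\eta$.
\item[(c)] If $\delta(K)\ge\ell$, then $\delta(K\cap U)\ge\ell-i-2u-1$ except with probability $2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), note that $w\ge u$ and $\delta(K)+w\le\ell+2w$, and apply Theorem~\ref{thm:ALMT}.

For (c), put $i'=\lfloor\ell-u\rfloor-i$. We may assume that $i'\ge0$ and $\eta\le1/2$, since otherwise the claim is trivial. Let $U'$ be an independent random subspace of codimension $i'$. By (a), the event $K\cap U\cap U'=\{0\}$ has probability at most $\eta$. If $U$ violates the conclusion of (c), then $\delta(K\cap U)\le i'-u$. By (b), the same event then has conditional probability at least $1/2$.
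\end{proof}

For the rest of this section, $A$ is an $M\times r$ matrix of independent standard Gaussians with $M\ge2r$. Put $\sigma=\min\{1,4r/M\}$, and divide the first column of $A$ by $\sigma$. This does not change $F_A$. Row $i$ is now $(v_i,g_i)$, where $v_i\sim N(0,\sigma^{-2})$ and $g_i$ is a standard Gaussian in $\R^{r-1}$. Let $s_i^*=\sign(v_i)$. The rescaling makes the region with pattern $s^*$ large.

\begin{lemma}\label{lem:planted}
There is an absolute constant $c>0$ such that, except with probability $e^{-r}$, the cone $K^*=\{x:s_i^*A_i(x)\ge0\text{ for all }i\}$ has $\delta(K^*)\ge10cr$.
\end{lemma}
\begin{proof}
The cone contains every $(x_1,y)$ with $x_1\ge\sqrt r$ and $|\langle g_i,y\rangle|\le\sqrt r\,|v_i|$ for all $i$. By \v{S}id\'ak's lemma~\cite{Sid}, the Gaussian measure $\gamma$ of an intersection of symmetric slabs is at least the product of their measures. Hence
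\[
\gamma(K^*)\ge e^{-O(r)}\prod_{i}\phi(X_i),\qquad\text{where } X_i=\frac{\sqrt r\,|v_i|}{\|g_i\|}\text{ and }\phi(x)=\Pr[|N(0,1)|\le x].
\]
The $X_i$ are independent and have density at most $\sigma\,\E\|g_i\|/\sqrt r\le\sigma$. The integral $\int_0^\infty(\phi(x)^{-1/2}-1)\,dx$ is finite, so
\[ \E\prod_i\phi(X_i)^{-1/2}\le(1+O(\sigma))^M\le e^{O(r)}. \]
By Markov's inequality, $\gamma(K^*)\ge e^{-O(r)}$ except with probability $e^{-r}$.

Let $B$ be the unit ball and $g$ a standard Gaussian. Urysohn's inequality~\cite{Sch} says that every convex body $Q$ satisfies $\E\max_{x\in Q}\langle g,x\rangle\ge(\mathrm{vol}\,Q/\mathrm{vol}\,B)^{1/r}\,\E\|g\|$. For $Q=K^*\cap B$, the maximum is the length of the projection of $g$ onto $K^*$, and the volume ratio is $\gamma(K^*)$. Thus $\delta(K^*)\ge\gamma(K^*)^{2/r}(\E\|g\|)^2=\Omega(r)$.
\end{proof}

\subsection{Finding a Centered Restriction}
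\begin{proposition}\label{prop:restrict}
Let $n\le\lfloor cr\rfloor$ be even, and let $0<t\le n/10$ satisfy $t^2/n\ge r^{\Omega(1)}$. With probability $1-o(1)$ as $r\to\infty$, there are a set $Y\subseteq\{2,\dots,M\}$ of size $\lfloor cr\rfloor$ and at most $2r$ assignments to the coordinates outside $Y$ with the following property. For at least a third of the restrictions $\rho$ of $Y$ that leave $n$ variables free, one of these assignments, together with $\rho$, restricts $F_A$ to the indicator of a $t$-centered set.
\end{proposition}
\begin{proof}
The density of $v_i$ is everywhere at least $\sigma$ times the standard Gaussian density. So we may generate the rows independently as follows. With probability $\sigma$ a row is {\em marked} and is drawn as a standard Gaussian in $\R^r$, and otherwise it is drawn from the residual distribution. There are at least $2r$ marked rows except with probability $e^{-\Omega(r)}$, and we condition on this event. Let $T$ be the first $2r-\lfloor cr\rfloor$ marked rows, and let $Y$ be the next $\lfloor cr\rfloor$. For a set $I$ of rows, let $U_I$ be their common kernel. Given the marks, if $I\subseteq T\cup Y$ and $|I|\le r$, then $U_I$ is a uniformly random subspace of codimension $|I|$, independent of the other rows.

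Choose $\rho$ uniformly at random, and let $J\subseteq Y$ be its free set. Let $J'$ be the first $n/2$ elements of $J$. Choose $z\in\{-1,1\}^T$ uniformly as well. For $0\le j\le|T|$, let $z^j$ be the assignment outside $Y$ that agrees with $z$ on the last $|T|-j$ rows of $T$ and with $s^*$ elsewhere. Let $K_j$ be the closed cone cut out by the rows outside $J$, with signs $z^j$ and $\rho$. Let $C_j\subseteq\{-1,1\}^J$ be the corresponding restriction of $F_A^{-1}(1)$.

Put $u=t/4$ and $\eta=4e^{-u^2/(24n)}$. We claim that the following four statements hold together with probability $1-o(1)$.
\begin{enumerate}
\item $\delta(K_{|T|})\ge n/2$.
\item If $K_0\cap U_{J'}=\{0\}$, then $\delta(K_0)\le n/2+u$.
\item For all $j\ge1$, if $\delta(K_j)\ge n/2$, then $\delta(K_{j-1})\ge n/2-3u$.
\item For all $j$, if $|\delta(K_j)-n/2|\le3u$, then $C_j$ is $t$-centered.
\end{enumerate}

For the first, let $K$ be the cone cut out by the rows outside $Y$ with signs $s^*$. It contains $K^*$, and $K_{|T|}\supseteq K\cap U_{Y\setminus J}$. Apply Lemma~\ref{lem:planted}, and then Lemma~\ref{lem:sections}(c) with parameters $10cr$ and $cr$ in place of $\ell$ and $u$. The failure probability is $e^{-\Omega(r)}$.

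The second fails with probability at most $\eta$, by Lemma~\ref{lem:sections}(a).

For the third, let $i$ be the $j$th row of $T$, and let $K$ be obtained from $K_j$ by dropping the constraint of row $i$. Then $K$ is independent of row $i$, it contains $K_j$, and $K_{j-1}\supseteq K\cap U_{\{i\}}$. By Lemma~\ref{lem:sections}(c) with $\ell=n/2$, the failure probability is at most $2\eta$ for each $j$.

For the fourth, condition on the rows outside $J$, and suppose that $|\delta(K_j)-n/2|\le3u$. Call a set $I\subseteq J$ of size at most $n/2-t$ {\em good} if $K_j\cap U_I\ne\{0\}$ and $K_j\cap U_{J\setminus I}=\{0\}$. Each such set is good except with probability $2\eta$. So, except with probability $2\sqrt\eta$, the fraction that are not good is at most $\sqrt\eta\le e^{-t^2/(1000n)}$. By Theorem~\ref{thm:MR}, it remains to check that a good set $I$ is strongly shattered by both $C_j$ and $\bar C_j$.

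Take a nonzero $x\in K_j\cap U_I$. The matrix $A$ is almost surely generic, so the rows that vanish at $x$ are linearly independent. A small perturbation of $x$ gives them any signs we wish, and thus $I\in\sstr(C_j)$. Next suppose that $J\setminus I$ is shattered by $C_j$. Then the rows in $J\setminus I$ map the interior of $K_j$ to a convex set that meets every open orthant. Such a set contains the origin, which contradicts $K_j\cap U_{J\setminus I}=\{0\}$. Thus $I\in\sstr(\bar C_j)$.

The total failure probability is $e^{-\Omega(r)}+O(r\sqrt\eta)=o(1)$, as claimed. Hence, with probability $1-o(1)$ over $A$ and the marks, $A$ is generic and the four statements hold for at least $5/6$ of the pairs $(\rho,z)$. Fix such an outcome.

On the space $U_{J'}$ of dimension $r-n/2$, the $2r-n$ rows in $(T\cup Y)\setminus J$ form a generic matrix. Their signs in $K_0$ are uniformly random. By Lemma~\ref{lem:basic}(a) and (c), we have $K_0\cap U_{J'}=\{0\}$ for at least half of the pairs $(\rho,z)$. So for at least a third of the pairs, the four statements hold and $\delta(K_0)\le n/2+u$.

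For such a pair, take the least $j$ with $\delta(K_j)\ge n/2-3u$. It exists by the first statement. If $j\ge1$, the third statement gives $\delta(K_j)<n/2$. In either case $|\delta(K_j)-n/2|\le3u$, so $C_j$ is $t$-centered. Finally, fix $z$ by averaging, and take the assignments $z^0,\dots,z^{|T|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take an $(m+1)\times(k+1)$ Gaussian matrix, and rotate it so that its first row is a positive multiple of $x_0$. The other rows form a Gaussian arrangement. If $m+1<2(k+1)$, pass to the dual matrix of Lemma~\ref{lem:basic}(b). Its column space is uniformly random, so we may take it to be Gaussian too. It therefore suffices to prove the bounds for $F_A(1,\cdot)$, where $M=m+1\ge2r$ and $r=\min\{k+1,m-k\}\ge\kappa$.

Suppose that this function has a circuit of depth $d$ with at most $2^L$ gates. In each case below we specify $L$, $n$ and $t$, and we assume that $A$ satisfies the conclusion of Proposition~\ref{prop:restrict}. By~\eqref{eq:homog}, the assignments in the proposition give at most $2r$ circuits on the variables $Y$, with the same bounds on size and depth. Below, $\eps>0$ is a small constant, and implied constants do not depend on it.

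{\em $AC^0$ circuits.} Let $L=\eps r^{1/(d-1)}$. Let $n$ be an even integer that is roughly a large constant times $L$, and let $t=n/10$. For small $\eps$ we have $n\le c_{d-1}|Y|/L^{d-2}$. Apply Lemma~\ref{lem:switch} to all inputs of the output gate in all of the circuits. The total failure probability is $O(r2^{-L})=o(1)$. Hence some restriction yields a $t$-centered set that is the AND or OR of $O(2^L)$ functions of degree $O(L)$. This contradicts Theorem~\ref{thm:criterion} when $n/L$ is large enough.

{\em $AC^0[p]$ circuits.} Following~\cite{OSS}, we use the restriction to save a layer. Let $L=\eps r^{1/(2d-4)}$, and let $n$ be the largest even integer that is at most $c_2|Y|/L$. Let $t=\sqrt{nL/\theta}=\Theta(\sqrt r)$, so that $\lambda=L/\theta$. Since $L\le\eps\sqrt r$, we have $t\le n/10$.

For each AND or OR gate in the bottom two layers, apply Lemma~\ref{lem:switch} to the depth-two $AC^0$ circuit obtained by deleting the $\MOD_p$ inputs of that gate. As before, some restriction yields a $t$-centered set while reducing all of these functions to degree $O(L)$. Now each $\MOD_p$ gate in the bottom two layers has degree $O(L)$. Each AND or OR gate there combines one function of degree $O(L)$ with an AND or OR of functions of degree at most $p-1$.

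Apply Lemma~\ref{lem:approx}(a), with error $2^{-L}e^{-\lambda/\theta}=2^{-O(L)}$, to these last ANDs and ORs and to all higher AND and OR gates below the output. The bottom two layers get degree $O(L)$, and each further layer multiplies the degree by $O(L)$. So each input of the output gate is approximated with error $e^{-\lambda/\theta}$ in degree
\[ O(L^{d-2})=O(\eps\sqrt r)\le\theta t. \]
There are $O(2^L)\le e^{\theta\lambda}$ such inputs. This again contradicts Theorem~\ref{thm:criterion}.
\end{proof}

\section{Linear Programs in General Position that are in $AC^0$}\label{sec:easy}
We prove the following homogeneous form of Theorem~\ref{thm:easy}.

\begin{theorem}\label{thm:matrix}
If $M\ge6r^5$, then there is a generic $M\times r$ matrix $A$ such that $F_A$ has an $AC^0$ circuit of size $M^{O(1)}$ and depth $O(1)$.
\end{theorem}
\noindent
Theorem~\ref{thm:easy} follows from~\eqref{eq:homog} with $M=m+1$. If $\kappa=k$, take $r=k+1$. If $\kappa=m-k$, take $r=m-k$ and apply Lemma~\ref{lem:basic}(b).

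Each row of $A$ will be a form $\Pi_i$ in at most two variables, perturbed by a tiny multiple of a form $B_i$ in all of the variables. Satisfying sign conditions on the $B_i$ amounts to making $r$ choices in sequence. The signs of the $\Pi_i$ reveal approximately what each choice must be. We arrange the $B_i$ so that, given this information, all of the choices can be made in parallel.

We use repeatedly that a predicate is in $AC^0$ if it can be written with a bounded number of quantifiers over sets of size $M^{O(1)}$, using input bits and fixed relations.

\subsection{Perturbing a Degenerate Arrangement}
Let $\Pi_i$ and $B_i$, for $i\in[M]$, be any linear forms on $\R^r$. Put
\[ A_i=\Pi_i+\eps^{M+1-i}B_i. \]
This is a lexicographic perturbation, as in the simplex method~\cite{DOW}. For a pattern $s$, define
\[
K_i=\{x:s_j\Pi_j(x)\ge0\text{ for all }j\le i\}\qquad\text{and}\qquad\Lambda=\{i:\Pi_i\text{ vanishes on all of }K_i\}.
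\]

\begin{lemma}\label{lem:perturb}
For all sufficiently small $\eps>0$ and all $s$, the following hold.
\begin{enumerate}
\item[(a)] If some $x\in K_M$ has $s_iB_i(x)>0$ for all $i\in\Lambda$, then $s$ is feasible for $A$.
\item[(b)] If $s$ is weakly feasible for $A$, then some nonzero $x\in K_M$ has $s_iB_i(x)\ge0$ for all $i\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many patterns, so we may fix $s$. After negating rows, we may assume that all $s_i=1$.

For (a), put $v_i=0$ if $i\in\Lambda$. Otherwise choose $v_i\in K_i$ with $\Pi_i(v_i)$ large. In both cases $\Pi_i(v_i)+B_i(x)>0$. Let $x'=x+\sum_j\eps^{M+1-j}v_j$. The form $\Pi_i$ is nonnegative at $x$ and at every $v_j$ with $j>i$. Hence
\[ A_i(x')\ge\eps^{M+1-i}\bigl(\Pi_i(v_i)+B_i(x)-O(\eps)\bigr)>0. \]

For (b), suppose that $s$ is weakly feasible along a sequence $\eps\to0$, with unit witnesses $x_\eps$. Pass to a subsequence with $x_\eps\to x$. Then $x$ is a unit vector in $K_M$. If $i\in\Lambda$, then $\Pi_i\le0$ on $K_{i-1}$. By Farkas' lemma, $\Pi_i+\sum_{j<i}\alpha_j\Pi_j=0$ for some $\alpha_j\ge0$. Therefore
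\[ 0\le A_i(x_\eps)+\sum_{j<i}\alpha_jA_j(x_\eps)=\eps^{M+1-i}\bigl(B_i(x_\eps)+O(\eps)\bigr), \]
and so $B_i(x)\ge0$.
\end{proof}

\subsection{Sweeping a Grid}
Identify $[M]$ with any set of $M$ points of the grid $[\lceil M/(2r^2)\rceil]\times[2r^2]$. For each $a\in[r]$, sort the points $u=(u_1,u_2)$ by increasing value of
\[ \chi_a(u)=u_1+au_2, \]
breaking ties by increasing $u_2$. Let $\pos_a(u)\in[M]$ be the position of $u$ in this order. Let $G_a$ be the set of $c\in\{0,\dots,M\}$ such that the first $c$ points form a union of level sets of $\chi_a$. Then $0,M\in G_a$, and
\begin{equation}\label{eq:G}
|G_a|\le\lceil M/(2r^2)\rceil+2r^3.
\end{equation}

\begin{defn}
A {\bf sweeping problem} consists of a set $\Lambda\subseteq[M]$, signs $s_u$ for $u\in[M]$, signs $\sigma_a$ for $a\in[r]$, and bounds $\lo_a\le\hi_a$ in $G_a$ with no element of $G_a$ strictly between them. Given integers $c_a\in[\lo_a,\hi_a]$, the {\bf owner} of a point $u$ is the least $a$ with $\pos_a(u)\le c_a$, if there is one. The vector $(c_a)$ is a {\bf solution} if $\sigma_a=s_u$ whenever $a$ owns a point $u\in\Lambda$.
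\end{defn}

\begin{lemma}\label{lem:sweep}
Whether a sweeping problem has a solution can be decided in $AC^0$.
\end{lemma}
\begin{proof}
The set $W_a=\{u:\lo_a<\pos_a(u)\le\hi_a\}$ is empty or is a whole level set of $\chi_a$. Call $u$ {\em open at $a$} if $\pos_{a'}(u)>\lo_{a'}$ for all $a'<a$. Call it an {\em obstacle for $a$} if, in addition, $u\in W_a\cap\Lambda$ and $s_u\ne\sigma_a$. Let $c_a^*$ be one less than the least position of an obstacle for $a$, or $\hi_a$ if there is no obstacle. We can compute $c^*$ and test whether it is a solution in $AC^0$. We show that if some $c$ is a solution, then so is $c^*$.

First we claim that if $a$ owns $v$ under $c$, then $\pos_a(v)\le c_a^*$. Suppose not. The point $v$ is open at $a$ and lies in $W_a$. It is not an obstacle, because $c$ is a solution. So there is an obstacle $u$ for $a$ with $\pos_a(u)<\pos_a(v)\le c_a$. Under $c$, the point $u$ must be owned by some $a'<a$. Since $u$ is open at $a$, we get $u\in W_{a'}$. Now $\chi_a(u)=\chi_a(v)$ and $u_2<v_2$, so
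\[ \chi_{a'}(v)-\chi_{a'}(u)=(a'-a)(v_2-u_2)<0. \]
Thus $v$ precedes all of $W_{a'}$ in the order of $a'$, and $\pos_{a'}(v)\le\lo_{a'}$. This contradicts the fact that $v$ is open at $a$, and the claim follows.

Now let $a$ own $u\in\Lambda$ under $c^*$. By the claim, no $a'<a$ owns $u$ under $c$. If $\pos_a(u)\le\lo_a$, then $a$ also owns $u$ under $c$, so $\sigma_a=s_u$. Otherwise $u$ lies in $W_a$, is open at $a$, and precedes all obstacles for $a$. Again $\sigma_a=s_u$.
\end{proof}

\subsection{The Construction}
We need a rapidly decreasing list of numbers. It consists of {\em blocks} $1,\dots,r$, in this order. Block $a$ is
\[ Z_{a,0},\ \beta_{a,1},\ Z_{a,1},\ \beta_{a,2},\ \dots,\ \beta_{a,M},\ Z_{a,M},\ \Gamma_a, \]
where the {\em zone} $Z_{a,c}$ is the sublist $\tau_{a,c,0},\tau_{a,c,1},\dots,\tau_{a,c,r+1}$. Choose the numbers from last to first, so that each exceeds $2r$ times the square of the product of all later ones. All of them exceed one, and two properties follow.
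\begin{itemize}
\item[(N1)] $\Gamma_a$ exceeds $2r$ times the product of all numbers in later blocks.
\item[(N2)] If $\alpha$ precedes $\alpha'$ in block $a$ and $\alpha'\ne\Gamma_a$, then $\alpha>\Gamma_a^2\alpha'$.
\end{itemize}
Define
\[ B_u(x)=\sum_{a=1}^r\beta_{a,\pos_a(u)}\,x_a\qquad\text{for }u\in[M]. \]
The list $\Pi_1,\dots,\Pi_M$ begins with $x_1,\dots,x_r$. Then, for $a=r-1,r-2,\dots,1$ in turn, it continues with all of the forms
\[ x_b+\tau_{a,c,b}\,x_a\quad\text{and}\quad x_b-\tau_{a,c,b}\,x_a,\qquad\text{where } a<b\le r\text{ and }c\in G_a. \]
By~\eqref{eq:G}, the number of forms so far is at most $r^2(\lceil M/(2r^2)\rceil+2r^3)\le M/2+3r^5\le M$. The remaining $\Pi_i$ are zero. Let $A$ be the matrix of Lemma~\ref{lem:perturb}, for a sufficiently small $\eps$.

\subsection{Solving the Two-Variable Constraints}
Fix a pattern $s$. Let $\sigma_a=s_a$ be the sign given to the form $x_a$, and substitute $y_a=\sigma_ax_a$. The first $r$ constraints say that $y\ge0$. For a triple $(a,c,b)$ with $\tau=\tau_{a,c,b}$, the two forms become $y_b+\tau y_a$ and $y_b-\tau y_a$, up to sign and order. The constraint on the first is either vacuous or {\em forces} $y_a=y_b=0$. The constraint on the second is either an {\em upper} constraint $y_b\le\tau y_a$ or a {\em lower} constraint $y_b\ge\tau y_a$.

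Form a directed multigraph on $[r]$ in which a constraint $y_v\le wy_{v'}$ is an arc $v\to v'$ of weight $w$. An upper constraint is an arc $b\to a$ of weight $\tau$, and a lower constraint is an arc $a\to b$ of weight $1/\tau$. Weights multiply along paths. By (N1), a simple path on vertices larger than $a$ has weight between $1/\Gamma_a$ and $\Gamma_a$.

A simple cycle with least vertex $a$ leaves $a$ by a lower constraint, with some number $\tau$. It returns by an upper constraint, with some number $\tau'\ne\tau$. Call the cycle {\em bad} if $\tau>\tau'$. By (N2), bad cycles have weight less than one, and all other simple cycles have weight greater than one. Taking logarithms gives a system of difference constraints, and the shortest path criterion yields the following fact.
\begin{itemize}
\item[($*$)] If there is no bad cycle, then some positive vector satisfies all arcs strictly.
\end{itemize}

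Now consider only the first $i\ge r$ constraints. A vertex is a {\em seed} if one of these constraints forces it to zero, or if it is the least vertex of a bad cycle. A vertex is {\em dead} if it has a path, possibly empty, to a seed. Otherwise it is {\em alive}.

\begin{lemma}\label{lem:alive}
The cone $K_i$ consists of the vectors $y\ge0$ that vanish on the dead vertices and satisfy the arcs between alive vertices. The dead vertices for every $i$, and the set $\Lambda$, can be computed from $s$ in $AC^0$.
\end{lemma}
\begin{proof}
Seeds vanish on $K_i$, and hence so do all dead vertices. No arc goes from an alive vertex to a dead one, and an arc out of a vertex with value zero is always satisfied. This proves the first statement.

By ($*$), some point of $K_i$ is positive on the alive vertices and satisfies the arcs between them strictly. It follows that $i\in\Lambda$ if and only if either $\Pi_i=0$, or $\Pi_i$ has two variables and both are dead for the first $i$ constraints.

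It remains to compute the dead vertices. Suppose first that a digraph has an arc between every two vertices. Reachability is then in $AC^0$~\cite{NT}, and we recall why. The set of vertices reachable from $v$ contains a {\em king}, that is, a vertex that reaches all of the set in at most two steps. So $v'$ is unreachable from $v$ if and only if, for some vertex $q$, the set of vertices within two steps from $q$ has no outgoing arc, contains $v$, and omits $v'$.

By the order of the forms, for each $i$ there is an $a_0$ such that the vertices above $a_0$ are pairwise adjacent and those below $a_0$ are isolated. A simple path visits $a_0$ at most once. Hence reachability is in $AC^0$ for this digraph and for any given induced subgraph. Finally, $a$ is the least vertex of a bad cycle if and only if there are arcs $a\to b$ and $b'\to a$, with $b,b'>a$ and numbers $\tau>\tau'$, such that $b$ reaches $b'$ through vertices larger than $a$.
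\end{proof}

From now on we use all $M$ constraints. Let $V$ be the set of alive vertices, and let $V_a=\{b\in V:b>a\}$. If $V_a\ne\emptyset$, let $T_a$ be the set of vertices that can be reached inside $V_a$ from every vertex of $V_a$. Every two vertices are adjacent, so $T_a$ is nonempty. No arc goes from $T_a$ to $V_a\setminus T_a$. Define bounds as follows.
\begin{itemize}
\item If $a\notin V$, then $\lo_a=\hi_a=0$.
\item If $a=\max V$, then $\lo_a=\hi_a=M$.
\item Otherwise, $\lo_a$ is the largest $c$ such that $(a,c,b)$ gives an upper constraint for some $b\in T_a$, or $0$ if there is none. Likewise, $\hi_a$ is the smallest $c$ such that $(a,c,b)$ gives a lower constraint for some $b\in V_a$, or $M$ if there is none.
\end{itemize}
In the last case $\lo_a\le\hi_a$. Otherwise the two constraints, together with a path inside $V_a$, would form a bad cycle through $a$. Moreover, for $b\in T_a$, each $c\in G_a$ gives an upper or a lower constraint, so $c\le\lo_a$ or $c\ge\hi_a$. Thus $\Lambda$, $s$, $\sigma$ and these bounds form a sweeping problem. By Lemma~\ref{lem:alive} and its proof, this problem can be computed from $s$ in $AC^0$.

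\subsection{Feasibility and the Sweeping Problem}
\begin{lemma}\label{lem:equiv}
If $s$ is weakly feasible for $A$, then $V\ne\emptyset$ and the sweeping problem has a solution. Conversely, if $V\neq\emptyset$ and the sweeping problem has a solution, then $s$ is feasible for $A$.
\end{lemma}
\begin{proof}
We begin with some observations about a nonzero point of $K_M$, written in the coordinates $y$. Let $\mu_a=\max_{b>a}y_b$, with $\mu_r=0$. We have $B_u(x)=\sum_a\sigma_aw_a(u)$, where $w_a(u)=\beta_{a,\pos_a(u)}\,y_a$. Say that
\[ a\text{ {\em wins} }u\ \text{ if }\ w_a(u)>\Gamma_a\mu_a,\qquad\quad a\text{ {\em loses} }u\ \text{ if }\ w_a(u)\le\mu_a/\Gamma_a. \]
In the order $\pos_a$, the index $a$ wins an initial segment and loses a final segment. By (N2), at most one point lies between the two. If $y_a=0$, then $a$ loses every point. The last index with $y_a>0$ wins every point.

Call a term $w_a(u)$ {\em small} if it is at most $\frac1{2r}\max_bw_b(u)$. If all terms that are not small have the same sign $\sigma_a$, then $B_u(x)$ is nonzero and has that sign. We use three facts.
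\begin{enumerate}
\item[(i)] If $a$ loses $u$, then $w_a(u)$ is small. If $a$ wins $u$, then $w_b(u)$ is small for all $b>a$.
\item[(ii)] If $\mu_a>0$ and $y_b\le\tau y_a$ for some $b\in T_a$ and $\tau\in Z_{a,c}$, then $a$ wins its first $c$ points.
\item[(iii)] If $y_b\ge\tau y_a$ for some $b>a$ and $\tau\in Z_{a,c}$, then $a$ loses all points after its first $c$.
\end{enumerate}
Fact (i) follows from (N1) and $\mu_a\le\max_bw_b(u)$. For (ii), every vertex of $V_a$ reaches $b$ inside $V_a$, so $\mu_a\le\Gamma_ay_b\le\Gamma_a\tau y_a$. Now apply (N2). Fact (iii) follows from (N2) and $\tau y_a\le\mu_a$.

\medskip
Suppose that $s$ is weakly feasible, and take $x$ from Lemma~\ref{lem:perturb}(b). Since $x\ne0$, we have $V\ne\emptyset$. Let $a^*$ be the last index with $y_{a^*}>0$. For $a>a^*$ put $c_a=\lo_a$. For $a\le a^*$, let $c_a$ be the number of points that $a$ wins. Add one to $c_a$ if there is a point $u$ that $a$ neither wins nor loses, and this point has $s_u=\sigma_a$. Then $c_{a^*}=M$, and $c_a=0$ for $a\notin V$. Together with (ii) and (iii), this shows that $\lo_a\le c_a\le\hi_a$ for all $a$.

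Let $u\in\Lambda$ have owner $a$, so that $a\le a^*$. Suppose that $\sigma_a\ne s_u$. Then $a$ wins $u$, and every $a'<a$ with $\sigma_{a'}=s_u$ loses $u$. By (i), all terms with sign $s_u$ are small. So $s_uB_u(x)<0$, a contradiction. Hence $(c_a)$ is a solution.

\medskip
Conversely, let $V\ne\emptyset$ and let $(c_a)$ be a solution. For each $a\in V$ other than $\max V$, pick some $b\in T_a$ and add up to two new constraints:
\[
y_b\le\tau_{a,c_a,0}\,y_a\quad\text{if }c_a>\lo_a,\qquad\qquad y_b\ge\tau_{a,c_a,r+1}\,y_a\quad\text{if }c_a<\hi_a.
\]
These use the first and last numbers of the zone, which no old constraint uses. Each new arc is parallel to an old one. Indeed, in the first case $\hi_a>0$, so $(a,0,b)$ gives an upper constraint. In the second case $\lo_a<M$, so $(a,M,b)$ gives a lower constraint.

We claim that the enlarged digraph on $V$ has no bad cycle. Take a simple cycle with least vertex $a$. Let it leave by the arc $a\to b$ with number $\tau$, and return by the arc $b'\to a$ with number $\tau'$. Then $b$ reaches $b'$ inside $V_a$ along old arcs. There are three cases.
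\begin{itemize}
\item Both arcs are old. Then $\tau<\tau'$, because $a$ is alive.
\item The returning arc is new. Then $\tau'$ is the first number of $Z_{a,c_a}$. Since $\hi_a\ge c_a$, the number $\tau$ lies in this zone or a later one. So $\tau<\tau'$.
\item Only the leaving arc is new. Then $\tau$ is the last number of $Z_{a,c_a}$ and $b\in T_a$. Hence $b'\in T_a$, and $\tau'$ lies in a zone of index at most $\lo_a\le c_a$. So $\tau<\tau'$.
\end{itemize}

By ($*$) and Lemma~\ref{lem:alive}, some point of $K_M$ is positive on $V$ and satisfies the new constraints. At this point, every $a$ wins its first $c_a$ points and loses the rest. This is clear if $a\notin V$ or $a=\max V$. For any other $a$ with $c_a>0$, fact (ii) applies to the new upper constraint if $c_a>\lo_a$, and to an old one if $c_a=\lo_a$. In the same way, (iii) applies whenever $c_a<M$.

Every point $u$ has an owner $a$, since $c_{\max V}=M$. By (i), all terms other than $w_a(u)$ are small, so $B_u(x)$ has sign $\sigma_a$. This sign equals $s_u$ when $u\in\Lambda$. By Lemma~\ref{lem:perturb}(a), the pattern $s$ is feasible.
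\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
By Lemma~\ref{lem:equiv}, every weakly feasible pattern is feasible. So $A$ is generic, by Lemma~\ref{lem:basic}(a). Lemma~\ref{lem:equiv} also shows that $F_A(s)=1$ if and only if $V\ne\emptyset$ and the sweeping problem has a solution. By Lemmas~\ref{lem:alive} and~\ref{lem:sweep}, this can be decided in $AC^0$.
\end{proof}

\section{Conclusion}
We strengthened the lower bound of Moran and Rashtchian for arbitrary arrangements with about $2k$ hyperplanes. For random arrangements we removed the restriction on the number of hyperplanes. We also showed that, for arrangements that are only in general position, this restriction cannot be removed.

\subsection{Open Directions}
We have not located the point at which general position stops implying hardness. For $m\ge2k$, every such arrangement is hard when $m-2k\le k/(\log k)^{\omega(1)}$, and some are easy when $m\ge6(k+1)^5$. The range in between is open, already for $m=3k$.

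The coefficients in Section~\ref{sec:easy} have exponentially many bits. Is there an easy arrangement with polynomially large $\kappa$ whose coefficients have polynomially many bits?

Finally, does the exponent $1/(2d-4)$ hold for every arrangement of $2k+1$ hyperplanes in general position? We obtain it for random arrangements, and only $1/(2d-3)$ in general.

\appendix

\section{Standard Facts about Arrangements}\label{app:arr}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) If $A$ is generic, then the rows that vanish at a nonzero $x$ are linearly independent. A small perturbation of $x$ gives them any prescribed signs. Conversely, suppose that some $r$ rows satisfy a nontrivial relation $\sum_i\alpha_iA_i=0$. These rows have a common zero $x\ne0$. Put $s_i=\sign(\alpha_i)$ when $\alpha_i\ne0$, and choose the other signs so that $s_iA_i(x)\ge0$. This pattern is weakly feasible but not feasible.

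(b) A nonzero vector in the column space of $A^*$ is a relation among the rows of $A$, so it has more than $r$ nonzero entries. Hence every $M-r$ rows of $A^*$ are independent. By Gordan's theorem of the alternative, $s$ is infeasible for $A$ if and only if it is weakly feasible for $A^*$. Now apply (a).

(c) By Schl\"afli's formula (see~\cite{Cov}), a generic matrix has $2\sum_{i<r}\binom{M-1}{i}$ feasible patterns. For $M=2r$ this equals $2^{M-1}$.
\end{proof}

\section{Standard Facts about Circuits}\label{app:circ}
We recall the proof of Lemma~\ref{lem:approx}, since part (b) is usually stated for $p=2$. Let $\ell_1,\dots,\ell_j$ be independent uniformly random linear combinations of the inputs of an OR gate. The polynomial $1-\prod_{i\le j}(1-\ell_i^{p-1})$ takes values in $\{0,1\}$, and on each input it differs from the OR with probability at most $p^{-j}$. Averaging gives (a).

For (b), use this construction with error $1/(10S)$ at the inner AND and OR gates, and with error $1/10$ at the output. The $\MOD_p$ gates are computed exactly in degree $p-1$. The result has degree $O(\log S)^{q-1}$ and errs on each input with probability at most $1/5$. Take the majority of $O(\log(1/\eps))$ independent copies, and average.

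Lemma~\ref{lem:switch} is usually stated for restrictions that leave each variable free independently. Apply that version with probability $n/N$ and failure probability $2^{-3L}$, which affects only the constants. Exactly $n$ variables remain free with probability at least $1/(N+1)$, and conditioning on this event gives the form we use.

\end{document}
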